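\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\fg}{\mathfrak g}
\nc{\fl}{\mathfrak l}
\nc{\fp}{\mathfrak p}
\nc{\fu}{\mathfrak u}
\nc{\fn}{\mathfrak n}
\nc{\fh}{\mathfrak h}
\nc{\fq}{\mathfrak q}
\nc{\fs}{\mathfrak s}
\nc{\fsq}{\mathfrak{sq}}
\nc{\fsl}{\mathfrak{sl}}
\nc{\cU}{\mathcal U}
\nc{\cO}{\mathcal O}
\nc{\cK}{\mathcal K}
\nc{\ol}{\overline}
\nc{\veps}{\varepsilon}
\nc{\vphi}{\varphi}
\nc{\Ind}{\operatorname{Ind}}
\nc{\Coind}{\operatorname{Coind}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\End}{\operatorname{End}}
\nc{\Ann}{\operatorname{Ann}}
\nc{\Ker}{\operatorname{Ker}}
\nc{\Inv}{\operatorname{Inv}}
\nc{\HC}{\operatorname{HC}}
\nc{\GK}{\operatorname{GKdim}}
\nc{\ch}{\operatorname{ch}}
\nc{\wt}{\operatorname{wt}}
\nc{\pr}{\operatorname{pr}}
\nc{\op}{\mbox{\tt (}}
\nc{\cl}{\mbox{\tt )}}
\newenvironment{thm}{{\bf Theorem.\ }\em}{\par}
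\newenvironment{prop}{{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Parabolic induction for $Q$-type Lie superalgebras]
{Simplicity of parabolically induced modules over $Q$-type Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a module over a $Q$-type Lie superalgebra, induced from an
arbitrary simple module over an arbitrary Levi subalgebra, is simple. No
typicality is assumed. For a Borel subalgebra the answer is the criterion which
Gorelik obtained from Shapovalov determinants. In general it involves only pairs
of Levi factors and can be checked by a finite algorithm. For finite-dimensional
inducing modules we give it in closed form.
\end{abstract}

\maketitle

2020 Mathematics Subject Classification 17B10, 17B35.

\section{Introduction}

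\subsection{}
Shapovalov~\cite{Sh} factorized the determinants which control the simplicity
of Verma modules over a semisimple Lie algebra. In 1977 Jantzen~\cite{Ja}
extended the factorization, and the resulting simplicity criterion, to modules
induced from finite-dimensional modules over a Levi subalgebra. For $\fsl(n)$,
induction from arbitrary simple modules was studied by Mazorchuk and
Stroppel~\cite{MS}. Oshima and Yamazaki~\cite{OY} carried Jantzen's formula over
to finite-dimensional contragredient Lie superalgebras. They need the Levi
subalgebra to be purely even, and they ask what happens otherwise.

\subsection{}
The $Q$-type Lie superalgebras are $\fq(n)$, $\fsq(n)$, $\mathfrak{pq}(n)$ and
$\mathfrak{psq}(n)$. None of their Levi subalgebras is purely even.
Gorelik~\cite{G} factorized the Shapovalov determinants attached to a Borel
subalgebra. Her theorem shows that the Weyl module $N(\lambda)$, induced from a
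simple module over the Cartan subalgebra, is simple if and only if
\begin{equation}\label{borel}
\lambda_r-\lambda_s\notin\Z_{>0}\ \text{ and }\ \lambda_r+\lambda_s\ne0
\quad\text{for all } r<s .
\end{equation}

\subsubsection{}
We know of no such criterion in the literature for larger parabolic subalgebras.
Chen's reduction of blocks~\cite{C} gives sufficient conditions. Brundan and
Davidson~\cite{BD} identify the blocks whose weights have entries in
$\pm z+\Z$, $2z\notin\Z$, with blocks of $\mathfrak{gl}(m|n)$, where the
irreducible characters are known. For integral weights the irreducible characters
in category $\cO$ are, to our knowledge, still unknown; the conjecture made
in~\cite{B} is false, see~\cite{BD}.

\subsubsection{}
Jantzen's method deforms the inducing module by characters of the Levi
subalgebra. Here this is impossible: $\fq(m)$ has no non-zero even characters,
and its atypical finite-dimensional simple modules do not come in families. A
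product formula for the parabolic determinants does follow from~\cite{G} (see
Section~\ref{secdet}), but it often takes the form $0/0$. We decide simplicity
in all cases, without deforming the module.

\subsection{The main result}
Let $\fl=\fq(n_1)\times\dots\times\fq(n_k)$ be a block diagonal subalgebra of
$\fg=\fq(n)$, and let $\fp=\fl\oplus\fu$ be the block upper triangular
subalgebra. For an $\fl$-module $V$ set $\Ind V:=\cU(\fg)\otimes_{\cU(\fp)}V$,
where $\fu V=0$. The simple modules of highest weight $\lambda$ over $\fg$ and
$\fl$ are denoted by $L(\lambda)$ and $L_\fl(\lambda)$.

\subsubsection{}\label{defs}
Consider the real vector space generated by symbols $\delta_a$ ($a\in\C$) with
the relations $\delta_{-a}=-\delta_a$, and set
$$R^+:=\{\delta_a-\delta_b\mid a-b\in\Z_{>0},\ \text{ and } a+b\ne0
\text{ if } a\in\Z\}.$$
For $\beta=\delta_a-\delta_b\in R^+$ define an operator $e_\beta$ on the space
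with basis $v_c$ ($c\in\C$) by
$$e_\beta v_b=v_a,\qquad e_\beta v_{-a}=(-1)^{a-b-1}v_{-b},\qquad
e_\beta v_c=0\ \text{ for } c\ne b,-a .$$
It depends on the pair $(a,b)$ representing $\beta$ only through a sign. Let
$f_\beta$ be its transpose. These operators act by the Leibniz rule on formal
sums of the tensors $v_\kappa:=v_{\kappa_1}\otimes\dots\otimes v_{\kappa_n}$.

For a $\fq(n)$-module $X$ in category $\cO$ write
$$\ch X=\prod_{\alpha\in\Delta^+}\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,
\sum_\kappa c_\kappa e^\kappa,\qquad [X]:=\sum_\kappa c_\kappa v_\kappa,$$
where $\Delta^+$ is the set of positive roots of $\mathfrak{gl}(n)$. Put
$$\Phi^+(X):=\{\beta\in R^+\mid e_\beta[X]\ne0\},\qquad
\Phi^-(X):=\{\beta\in R^+\mid f_\beta[X]\ne0\}.$$

\subsubsection{}\label{main}
\begin{thm}
Let $V$ be any simple $\fl$-module. Choose $\lambda=(\lambda^1,\dots,\lambda^k)$,
$\lambda^r\in\C^{n_r}$, such that $\Ann V=\Ann L_\fl(\lambda)$; such a weight
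always exists. Then $\Ind V$ is simple if and only if
$$\Phi^-(L(\lambda^r))\cap\Phi^+(L(\lambda^s))=\emptyset\quad\text{for all } r<s.$$
\end{thm}

\smallskip
For $\fq(1)$, the set $\Phi^-(L(x))$ consists of the roots $\delta_x-\delta_b$
and $\Phi^+(L(y))$ of the roots $\delta_a-\delta_y$. They meet exactly when
$x-y\in\Z_{>0}$ or $x+y=0$, so the case $k=n$ is~(\ref{borel}). In general the
theorem shows that $\Ind V$ is simple if and only if, for all $r<s$, the module
over $\fq(n_r+n_s)$ induced from $L_{\fq(n_r)\times\fq(n_s)}(\lambda^r,\lambda^s)$
is simple. The other three $Q$-type series are treated in~\ref{others}.

\subsection{Explicit forms}
The sets $\Phi^\pm$ are defined through irreducible characters, but these are not
needed to apply the theorem. Theorem~\ref{algo} decides the condition by a finite
procedure with brackets, starting from the highest weights. For
finite-dimensional modules we carry this procedure out.

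\subsubsection{}\label{arrow}
Call $\lambda$ \emph{dominant} if, for each $j$, either
$\lambda_j-\lambda_{j+1}\in\Z_{>0}$ or $\lambda_j=\lambda_{j+1}=0$. These are the
highest weights of the finite-dimensional simple modules~\cite{P}. For such
$\lambda$ set
$$\gamma_a:=|\{j:\lambda_j=a\}|-|\{j:\lambda_j=-a\}|\in\{0,\pm1\}.$$
A \emph{gap} of $\lambda$ is a pair $(c,d)$ with $c-d\in\Z$ and
$\gamma_c=\gamma_d=0$, such that $c$ is an entry of $\lambda$, $d$ is not, and
either $0\le c<d$ or $d<c\le0$. For $a-b\in\Z\setminus\{0\}$ write
$a\to_\lambda b$ in the following two cases:
\begin{itemize}
\item $\gamma_a>\gamma_b$;
\item $\gamma_a=\gamma_b=0$, and the segment of $a+\Z$ with endpoints $a,b$
contains both members of a gap.
\end{itemize}

\subsubsection{}\label{findim}
\begin{thm}
Let $L_\fl(\lambda)$ be finite-dimensional. Then $\Ind L_\fl(\lambda)$ is
reducible if and only if there are $r<s$ and $a,b\in\C$ such that
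$$a-b\in\Z_{>0},\qquad a\to_{\lambda^r}b,\qquad b\to_{\lambda^s}a .$$
\end{thm}

\smallskip
For example, let $\fl=\fq(2)\times\fq(1)$. The module $\Ind L_\fl(0,0,c)$ is
reducible exactly for $c\in\Z_{\le0}$, and $\Ind L_\fl(1,-1,c)$ exactly for
$c\in\Z_{\le1}$.

\subsection{Outline of the proof}
Everything reduces to $k=2$. If the two sets of roots are disjoint, central
characters exclude singular vectors. If they share a root, we use translation
functors to lower its height until it becomes simple. The delicate point is that
a simple reflection does not take an arbitrary simple module to a simple module.
To overcome this we temporarily enlarge the second Levi factor, which requires a
relative notion of simplicity (see~\ref{regular}). This step is modelled on
Saito's reflection of crystals~\cite{Sa}.

The action of translation functors on characters is due to Brundan~\cite{B} and
Cheng, Kwon and Wang~\cite{CKW}; its categorical structure is developed
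in~\cite{BD},~\cite{BS}. The bracket rule of Section~\ref{sectrans} is known in
large part, see~\cite[Theorem~C]{KS} for integral weights and~\cite{BD}. We prove
the form we need, for all weights. That proof adapts Protsak's computation of
minimal polynomials~\cite{Pr}, together with a recursion of the kind used by
Sergeev~\cite{Se} and a positivity argument of Chuang and Rouquier~\cite{CR}.

\subsection{Content of the paper}
Section~\ref{secpre} introduces translation functors, and Section~\ref{sectrans}
describes their effect on simple modules. In Section~\ref{secshap} we study the
parabolic Shapovalov map. Theorem~\ref{main} is proven in Section~\ref{secproof}.
Section~\ref{secexp} contains the algorithm and the proof of
Theorem~\ref{findim}. In Section~\ref{secdet} we give the determinant formula.
The appendix supplies Musson's analogue of Duflo's theorem for $\fl$.

\section{Index of notations}
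$$\begin{array}{llcll}
\ref{defs}& R^+,\ e_\beta,\ f_\beta,\ [X],\ \Phi^\pm &\quad&
\ref{brackets}& \veps_i,\ \vphi_i,\ \sigma_i\\
\ref{conv}& U,\ \cO_n,\ \cK_n && \ref{shap}& \Coind,\ S(V),\ \HC\\
\ref{roots}& I,\ \beta_i,\ e_i,\ f_i,\ \Gamma^+,\ R_J,\ \dot s_i &&
\ref{two}& X_{\mu,\mu'},\ E_i',\ E_i''\\
\ref{trans}& \wt,\ E_i,\ F_i && \ref{proc}& \Inv(w),\ A^\pm(\lambda)
\end{array}$$

\section{Preliminaries}\label{secpre}

\subsection{}\label{conv}
The ground field is $\C$. Modules are $\Z_2$-graded, homomorphisms may be odd,
and we do not distinguish a module from its parity shift.

The algebra $\fq(n)$ has a basis $x_{rs},\bar x_{rs}$. On the natural module
$U=\C^n\otimes\C^{1|1}$ these elements act as $E_{rs}\otimes1$ and
$E_{rs}\otimes P$, where $E_{rs}$ is a matrix unit and $P$ is an odd involution.
The elements with $r>s$, $r=s$ and $r<s$ span $\fn^-$, $\fh$ and $\fn^+$
respectively. Weights are elements of $\fh_{\ol0}^*=\C^n$.

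Let $\cO_n$ be the category of finitely generated weight modules which are
locally finite over $\fn^+$. Its objects have finite length. We define
$\cO(\fl)$ in the same way. The outer tensor product
$L(\lambda^1)\boxtimes\dots\boxtimes L(\lambda^k)$ is a direct sum of copies of
$L_\fl(\lambda)$, and
$$[\Ind(X\boxtimes Y)]=[X]\otimes[Y].$$
Let $\cK_n$ be the span of the classes $[X]$, $X\in\cO_n$. The \emph{simple
classes} $[L(\lambda)]$ form a basis of $\cK_n$. This space contains each
$v_\lambda$, since $[N(\lambda)]$ is a positive multiple of $v_\lambda$.

\subsection{The root system $R$}\label{roots}
Let $I$ be the set of classes $[a]:=\{a,-a-1\}$, $a\in\C$. For $i=[a]$ set
$\beta_i:=\delta_{a+1}-\delta_a$, $e_i:=e_{\beta_i}$ and $f_i:=f_{\beta_i}$.
The $\beta_i$ are the simple roots of $R:=R^+\cup-R^+$. This root system has a
component $B_\infty$ (for $a\in\Z$), a component $C_\infty$ (for
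$a\in\frac12+\Z$), and a component $A_\infty$ for each remaining pair of cosets
$\pm z+\Z$. The $e_\beta,f_\beta$ are root vectors of the corresponding Lie
algebra, in the sum of its natural representations. We use the scalar product
in which the $\delta_a$, one from each pair $\pm a\ne0$, are orthonormal. Set
$\Gamma^+:=\sum_{i\in I}\Z_{\ge0}\beta_i$.

For a finite subset $J\subset I$ let $R_J$, $\Gamma_J^+$, $W_J$ and $\fs_J$ be
the root system, semigroup, Weyl group and semisimple Lie algebra generated by
the data attached to $i\in J$. The algebra $\fs_J$ acts locally finitely on
formal sums of the $v_\kappa$. Hence each simple reflection $s_i$ has the usual
lift $\dot s_i$ acting on these sums.

\subsubsection{}\label{cones}
Call $\Psi\subset R^+$ \emph{coclosed} if $\beta+\beta'\in\Psi$ with
$\beta,\beta'\in R^+$ implies that $\beta\in\Psi$ or $\beta'\in\Psi$. The sets
$\Phi^\pm(X)$ are coclosed, because $[e_\beta,e_{\beta'}]$ is a non-zero multiple
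of $e_{\beta+\beta'}$.

\begin{lem}
If $\Psi,\Psi'$ are disjoint coclosed sets, then a non-empty sum of elements of
$\Psi$ is never a sum of elements of $\Psi'$.
\end{lem}
\begin{proof}
Take an equality $\sum\beta_p=\sum\beta'_q\ne0$ of least height, with
$\beta_p\in\Psi$ and $\beta'_q\in\Psi'$. The scalar product of the two sides is
positive, so $(\beta_p,\beta_q')>0$ for some $p,q$. Then $\beta_p-\beta'_q$ is a
root, and by symmetry we may assume that it is positive. It lies in $\Psi$,
since $\beta'_q\notin\Psi$. Subtracting $\beta_q'$ from both sides gives an
equality of smaller height.
\end{proof}

\subsection{Translation functors}\label{trans}
Set $\wt\lambda:=\sum_j\delta_{\lambda_j}$. By~\cite{Se} (see also~\cite{G}),
each odd power sum of the $\lambda_j$ is the eigenvalue on $N(\lambda)$ of a
central element. These power sums carry the same information as
$\prod_j(t+\lambda_j)/(t-\lambda_j)$, that is, as $\wt\lambda$. Thus
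$\cO_n=\bigoplus_\gamma\cO_{n,\gamma}$, where $\cO_{n,\gamma}$ contains all modules
generated by highest weight vectors of a weight $\lambda$ with $\wt\lambda=\gamma$.
For $X\in\cO_{n,\gamma}$ the class $[X]$ involves only $v_\kappa$ with
$\wt\kappa=\gamma$.

For such $X$ let $E_iX$ be the component of $U\otimes X$ in
$\cO_{n,\gamma+\beta_i}$, and let $F_iX$ be the component of $U^*\otimes X$ in
$\cO_{n,\gamma-\beta_i}$. The functors $E_i,F_i$ are exact and biadjoint.
Multiplying characters, we get
$$U\otimes X=\bigoplus_iE_iX,\quad U^*\otimes X=\bigoplus_iF_iX,\quad
[E_iX]=2e_i[X],\quad [F_iX]=2f_i[X].$$
In particular $\fs_J$ preserves $\cK_n$. Moreover, $e_i$ and $f_i$ send a simple
class to a non-negative combination of simple classes.

\subsection{A symmetry}\label{sym}
The algebra $\fq(n)$ has the automorphism
$$x_{rs}\mapsto-x_{n+1-s,\,n+1-r},\qquad
\bar x_{rs}\mapsto\sqrt{-1}\,\bar x_{n+1-s,\,n+1-r}.$$
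It sends $L(\lambda)$ to $L(-\lambda_n,\dots,-\lambda_1)$ and reverses the order
of the Levi factors. On classes it interchanges $e_\beta$ with $\pm f_\beta$, so
it interchanges $\Phi^+$ with $\Phi^-$.

\section{Translation of simple modules}\label{sectrans}
In this section we fix $i=[a]$ and find which powers of $E_i$ and $F_i$ kill a
simple module. The result is Proposition~\ref{crystal}.

\subsection{Brackets}\label{brackets}
Read the entries of $\lambda$ from left to right. If $i\ne[0]$, write $\op$ for
each entry in $\{a+1,-a\}$ and $\cl$ for each entry in $\{a,-a-1\}$. If $i=[0]$,
write $\op\op$, $\cl\op$, $\cl\cl$ for the entries $1$, $0$, $-1$ respectively.
Ignore all other entries, and match the brackets in the usual way. Let
$\veps_i(\lambda)$ and $\vphi_i(\lambda)$ be the numbers of unmatched $\cl$ and
unmatched $\op$. Then
$\vphi_i(\lambda)-\veps_i(\lambda)=\langle\wt\lambda,\beta_i^\vee\rangle$.

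If $\vphi_i(\lambda)=0$ or $\veps_i(\lambda)=0$, let $\sigma_i(\lambda)$ be
obtained by reversing all unmatched brackets. Each change of $\cl$ into $\op$
raises the corresponding entry by one, and each opposite change lowers it by one.

\subsection{}\label{crystal}
\begin{prop}
Let $t\ge1$.
\begin{enumerate}
\item The kernels of $e_i^t$ and $f_i^t$ in $\cK_n$ are spanned by simple classes.
\item One has $E_i^tL(\lambda)=0$ if and only if $t>\veps_i(\lambda)$, and
$F_i^tL(\lambda)=0$ if and only if $t>\vphi_i(\lambda)$.
\item If $\vphi_i(\lambda)=0$ or $\veps_i(\lambda)=0$, then $\dot s_i[L(\lambda)]$
is proportional to $[L(\sigma_i(\lambda))]$.
\end{enumerate}
\end{prop}

\smallskip
We first establish a special case of (ii).

\subsection{}\label{casimir}
\begin{lem}
If $\veps_i(\lambda)=0$, then $E_iL(\lambda)=0$.
\end{lem}
\begin{proof}
Put $L:=L(\lambda)$. The odd tensor
$\Omega:=\sum_{r,s}(x_{sr}\otimes\bar x_{rs}-\bar x_{sr}\otimes x_{rs})$ is
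$\fg$-invariant (see~\cite[\S3]{BD}), so it supercommutes with $\fg$ on
$U\otimes L$. Write $U\otimes L=\bigoplus_ju_j(\C^{1|1}\otimes L)$, where the
$u_j$ are the standard basis of $\C^n$. On $\C^{1|1}\otimes L$ the operator $P$
acts on the first factor and $\fg$ on the second, with the sign rule. Thus $P$
anticommutes with each $\bar x_{rs}$. Denote by $\Delta(x)$ the action of
$x\in\fg$ on $U\otimes L$.

For $w\in\C^{1|1}\otimes L_\lambda$ one has
$\Omega(u_jw)=\sum_{s\le j}u_s(\bar x_{js}-Px_{js})w$. This can be rewritten as
\begin{equation}\label{omega}
\Omega(u_jw)=u_j\omega_jw+\sum_{s<j}\bigl(\Delta(\bar x_{js})u_sw-
\Delta(x_{js})u_sPw\bigr),
\end{equation}
where $\omega_j:=\bar x_{jj}-\lambda_jP$. On $\C^{1|1}\otimes L_\lambda$ one has
$$\omega_j^2=\lambda_j(\lambda_j+1),\qquad P\omega_j+\omega_jP=-2\lambda_j .$$

Let $Y_j$ be the submodule generated by the vectors $u_sw$ with $s\le j$. Then
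$Y_n=U\otimes L$. The quotient $Y_j/Y_{j-1}$ is generated by highest weight
vectors and lies in $\cO_{n,\wt\lambda+\beta_{[\lambda_j]}}$. By~(\ref{omega}),
$\Omega^2$ acts on it by $\lambda_j(\lambda_j+1)$. Therefore $E_iL$ is the
generalized eigenspace of $\Omega^2$ with eigenvalue $a(a+1)$.

Let $\pr:U\otimes L\to U\otimes L_\lambda$ be the projection along the other
weight spaces of $L$. For $x\in\fn^-$ one has $\pr\Delta(x)=(x\otimes1)\pr$. By
weight considerations $\pr\Omega^m(u_jw)=u_jA_{j,m}w$ for some operators
$A_{j,m}$. Now~(\ref{omega}) gives
$$A_{j,0}=1,\qquad
A_{j,m+1}=A_{j,m}\omega_j+\sum_{s<j}\bigl((-1)^mPA_{s,m}-A_{s,m}P\bigr).$$
By induction $A_{j,2m}$ is a scalar $c_{j,m}$, one has
$A_{j,2m+1}=c_{j,m}\omega_j$, and
$$c_{j,m+1}=\lambda_j(\lambda_j+1)c_{j,m}+\sum_{s<j}2\lambda_sc_{s,m}.$$
Solving this recursion, we find
$$G_j(t):=\sum_{m\ge0}c_{j,m}t^{-m-1}=\frac1{t-\lambda_j(\lambda_j+1)}
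\prod_{s<j}\frac{t-\lambda_s(\lambda_s-1)}{t-\lambda_s(\lambda_s+1)} .$$
The order of the pole of $G_j$ at $a(a+1)$ is
$$|\{s\le j:\lambda_s\in\{a,-a-1\}\}|-|\{s<j:\lambda_s\in\{a+1,-a\}\}| .$$
The condition $\veps_i(\lambda)=0$ says that this number is at most zero for all
$j$. (For $i=[0]$, both say that every entry $0$ or $-1$ is preceded by more
entries $1$ than entries $-1$.)

Hence there is a polynomial $g$ with $g(a(a+1))\ne0$ such that every $gG_j$ is a
polynomial. Then $\pr g(\Omega^2)$ vanishes on $U\otimes L_\lambda$. This subspace
generates $U\otimes L$ over $\fn^-$, so $\pr Y=0$ for the submodule
$Y:=g(\Omega^2)(U\otimes L)$. The image of the contraction $U^*\otimes Y\to L$ is
then a submodule which misses $L_\lambda$, so it is zero. Thus $g(\Omega^2)=0$
and $E_iL=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{crystal}}
Write $e:=e_i$, and let $f$ be the positive multiple of $f_i$ which completes $e$
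to an $\fsl(2)$-triple. We work in one coset of $\Z^n$, ordered
lexicographically. The class $[L(\lambda)]$ has leading term $v_\lambda$, up to a
scalar.

\subsubsection{}\label{basisP}
The formal sums of the $v_\kappa$ form a direct product of finite-dimensional
$\fsl(2)$-modules, which we call \emph{cells}. A cell is a tensor product of $n$
simple modules of highest weights $d_j\in\{0,1,2\}$. Realize it in the
polynomials of degree $d_j$ in each pair of variables $p_j,q_j$. Up to a scalar,
$v_\kappa$ is the monomial with a factor $p_j$ for each $\op$ and a factor $q_j$
for each $\cl$ coming from the $j$th entry.

Let $P_\kappa$ be obtained from this monomial by replacing $p_rq_s$ with
$p_rq_s-p_sq_r$ for each matched pair. Its leading term is a multiple of
$v_\kappa$, so the $P_\kappa$ form a basis of the cell. The new factors are
invariant. Hence $e^tP_\kappa=0$ for $t>\veps_i(\kappa)$, and
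$\dot s_iP_\kappa=\pm P_{\sigma_i(\kappa)}$ whenever $\sigma_i(\kappa)$ is defined.

By the tensor product rule for $\fsl(2)$-crystals, the number of $\kappa$ in the
cell with $\veps_i(\kappa)<t$ equals the dimension of $\Ker e^t$ in the cell. So
the corresponding $P_\kappa$ form a basis of this kernel. The same holds for $f$
and $\vphi_i$. In particular, the leading term $\kappa$ of a non-zero vector
killed by $e^t$ satisfies $\veps_i(\kappa)<t$.

\subsubsection{}
Let $b\in\cK_n$ be non-zero with $eb=0$, and let $\kappa$ be its leading term. By
Lemma~\ref{casimir}, $e[L(\kappa)]=0$. Subtracting a multiple of $[L(\kappa)]$ and
repeating, we obtain (i) for $t=1$. In general
$\Ker e^t=\sum_{j<t}f^j\Ker e$. If $e[L]=0$ and $j<t$, then $f^j[L]$ is a
non-negative combination of simple classes, and it is killed by $e^t$. By
positivity each of these classes is killed by $e^t$. This proves (i) for $e$.

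The vector $P_\lambda$ lies in $\cK_n$, and its expansion in simple classes
involves $[L(\lambda)]$. By (i), $e^t[L(\lambda)]=0$ for $t>\veps_i(\lambda)$. The
converse is the last sentence of~\ref{basisP}. This proves (ii) for $e$. The
statements for $f$ follow from~\ref{sym}.

\subsubsection{}
For (iii) we may assume that $\vphi_i(\lambda)=0$. Put $m:=\veps_i(\lambda)$. Then
$\dot s_i[L(\lambda)]$ is proportional to $e^m[L(\lambda)]$, which is a positive
combination of simple classes $b$ with $eb=0$. The corresponding combination of
the non-zero vectors $f^mb$ is a multiple of $[L(\lambda)]$. By positivity each
$f^mb$ is a multiple of $[L(\lambda)]$. Applying $e^m$, we see that
$\dot s_i[L(\lambda)]$ is proportional to a single simple class $[L(\lambda')]$.

In the cell of $\lambda$, the component of $[L(\lambda)]$ is a combination of the
$P_\kappa$ with $\vphi_i(\kappa)=0$, and it involves $P_\lambda$. So the component
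of $[L(\lambda')]$ in this cell involves $P_{\sigma_i(\lambda)}$, whence
$\lambda'\ge\sigma_i(\lambda)$. On the other hand, $P_\lambda$ is a finite
combination of simple classes killed by $f$, and it involves $[L(\lambda)]$.
Applying $\dot s_i$, we see that $P_{\sigma_i(\lambda)}$ involves $[L(\lambda')]$,
whence $\lambda'\le\sigma_i(\lambda)$. \qed

\section{Shapovalov map}\label{secshap}
In this section we show that the simplicity of $\Ind V$ depends only on $\Ann V$.
For two Levi factors we then introduce a relative version of simplicity and three
operations which preserve it.

\subsection{}\label{shap}
Let $\fp^-=\fl\oplus\fu^-$ be the opposite parabolic subalgebra. Choose $z$ in
the centre of $\fl$ with positive integral eigenvalues on $\fu$ (equal to $1$ if
$k=2$). Suppose that $z$ acts on $V$ by a scalar; by Dixmier's version of Schur's
lemma this holds for simple $V$. The eigenvalues of $z$ give a grading
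$\Ind V=\bigoplus_{d\ge0}\cU(\fu^-)_d\otimes V$. Let
$$\Coind V=\bigoplus_{d\ge0}\cU(\fu)_d^*\otimes V$$
be the sum of the $z$-eigenspaces in $\Hom_{\cU(\fp^-)}(\cU(\fg),V)$. Both
functors are exact.

As in~\cite{G}, the \emph{Shapovalov map} $S(V):\Ind V\to\Coind V$ is the
$\fg$-homomorphism which is the identity on $V$. Its kernel is the largest
submodule meeting $V$ trivially. Let $\HC:\cU(\fg)\to\cU(\fl)$ be the projection
along $\fu^-\cU(\fg)+\cU(\fg)\fu$. Up to signs, $S(V)$ sends $y\otimes v$ to the
map $y'\mapsto\HC(y'y)v$. For simple $V$ we get
$$\Ind V\text{ is simple}\iff S(V)\text{ is injective}\iff(\Ind V)^\fu=V .$$

\subsection{}\label{ann}
\begin{lem}
If $V$ is simple and $\Ann V=\Ann L_\fl(\lambda)$, then $\Ind V$ is simple if and
only if $\Ind L_\fl(\lambda)$ is simple.
\end{lem}
\begin{proof}
Fix $d$ and put $Y:=\cU(\fu^-)_d$. The semisimple $\fl_{\ol0}$-modules $Y$ and
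$\cU(\fu)^*_d$ have the same character, so we may identify them. The map
$y\otimes v\mapsto(y'\mapsto\HC(y'y)v)$ is then the action on $Y\otimes V$ of an
element $S_d$ of the algebra
$$B:=\bigl(\End Y\otimes\cU(\fl)/\Ann V\bigr)^{\fl_{\ol0}} .$$
Both $B$ and $S_d$ depend only on $\Ann V$.

Since $L_\fl(\lambda)$ has finite length over $\fl_{\ol0}$, the ideal $\Ann V$
meets the centre of $\cU(\fl_{\ol0})$ in an ideal of finite codimension. By
Kostant's theorem~\cite{Ko}, $\cU(\fl_{\ol0})$ modulo such an ideal has finite
multiplicities under the adjoint action. By the PBW theorem the same holds for
$\cU(\fl)/\Ann V$, so $\dim B<\infty$. The algebra $B$ acts faithfully on
$Y\otimes V$, and each of its non-invertible elements is a left zero divisor.
Hence $S_d$ is injective on $Y\otimes V$ if and only if it is invertible in $B$.
\end{proof}

\subsection{Two Levi factors}\label{two}
For the rest of this section $k=2$. As an $\fl$-module $U=U'\oplus U''$, where
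$U',U''$ are the natural modules of the two factors. Let $E_i',F_i'$ and
$E_i'',F_i''$ be the corresponding translation functors. The category $\cO(\fl)$
splits into summands indexed by pairs $(\gamma,\gamma')$ as in~\ref{trans}. We
call $\gamma$ the \emph{first weight}. Fix $V$ in the summand $(\gamma,\gamma')$.
For $X=\Ind V$ or $X=\Coind V$, let $X_{\mu,\mu'}$ be the component of $X$ in the
summand $(\gamma-\mu,\gamma'+\mu')$.

\subsubsection{}\label{words}
The algebra $\fu$ is abelian, and both $\fu^-$ and $\fu^*$ are direct summands of
$(U')^*\otimes U''$. So $X_{\mu,\mu'}\ne0$ forces $\mu,\mu'$ to be elements of
$\Gamma^+$ of the same height $d$. Moreover, $X_{\mu,\mu'}$ is a quotient of a sum
of modules
$$F'_{i_1}\cdots F'_{i_d}E''_{j_1}\cdots E''_{j_d}V,\qquad
\textstyle\sum_p\beta_{i_p}=\mu,\quad\sum_p\beta_{j_p}=\mu' .$$
Since $\Ind V\in\cO_{n,\gamma+\gamma'}$, the $\fl$-module $(\Ind V)^\fu$ lies in
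the components with $\mu=\mu'$.

\subsubsection{}\label{filt}
The $\fp$-module $U$ is an extension of $U''$ by $U'$. Hence $E_i^t\Ind V$ has a
filtration whose factors are the modules $\Ind((E'_i)^j(E''_i)^{t-j}V)$,
$0\le j\le t$, each occurring $\binom tj$ times. The same holds for $F_i$.

\begin{lem}
Let $X\in\cO_n$. Every simple $\fl$-submodule $W$ of $(E_i^tX)^\fu$ embeds into
$(E'_i)^j(E''_i)^{t-j}(X^\fu)$ for some $j$. The same holds for $F_i$.
\end{lem}
\begin{proof}
One has $\Hom_\fg(F_i^t\Ind W,X)=\Hom_\fg(\Ind W,E_i^tX)\ne0$. So some factor
$\Ind((F'_i)^j(F''_i)^{t-j}W)$ of the filtration has a non-zero map to $X$. Now
apply Frobenius reciprocity and adjunction.
\end{proof}

\subsection{Regular modules}\label{regular}
Let $J\subset I$ be finite. Say that $V$ is \emph{$J$-regular} if
$(\Ind V)^\fu\cap(\Ind V)_{\mu,\mu}=0$ for all non-zero $\mu\in\Gamma_J^+$. If
$V$ and $\Ind V$ are simple, then $V$ is $J$-regular for every $J$.

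\subsubsection{}\label{equiv}
\begin{lem}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $V$ is $J$-regular;
\item[(b)] $S(V)$ is bijective on each component $(\mu,\mu')$ with
$\mu\in\Gamma_J^+$;
\item[(c)] $S(V)$ is surjective on each component $(\mu,\mu)$ with
$\mu\in\Gamma_J^+$;
\item[(d)] all composition factors of $V$ are $J$-regular.
\end{itemize}
\end{lem}
\begin{proof}
In each degree $\Ind V$ and $\Coind V$ have the same character, and hence the same
composition factors over $\fl$. So on any component $S(V)$ is injective if and
only if it is surjective. The $\fu$-invariants of positive degree lie in
$K:=\Ker S(V)$. This gives (b)$\Rightarrow$(c)$\Rightarrow$(a).

If (b) fails, take $K_{\mu,\mu'}\ne0$ with $\mu\in\Gamma_J^+$ of least height.
Then $\mu\ne0$. As $\fu$ is a summand of $U'\otimes(U'')^*$, it maps
$K_{\mu,\mu'}$ to components of $K$ with first index $\mu-\beta_i$. Such an index
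lies in $\Gamma_J^+$ if it lies in $\Gamma^+$, so these components vanish. Thus
$K_{\mu,\mu'}$ is $\fu$-invariant and (a) fails.

Finally, injectivity of $S$ passes to submodules of $V$, surjectivity passes to
quotients, and bijectivity passes to extensions. Hence (b) is equivalent to (d).
\end{proof}

\subsubsection{}\label{moves}
\begin{lem}
Let $V=V_1\boxtimes V_2$ be non-zero and $J$-regular, and let $i\in J$.
\begin{enumerate}
\item If $F_iV_1=0$, then $V_1\boxtimes F_iV_2$ is $J$-regular.
\item If $p,q$ are maximal with $E_i^pV_1\ne0$ and $E_i^qV_2\ne0$, then
$E_i^pV_1\boxtimes E_i^qV_2$ is $J$-regular.
\item If $V_3\in\cO_m$ is simple and $E_jV_3=0$ for all $j\in J$, then
$V_1\boxtimes\Ind(V_2\boxtimes V_3)$ is $J$-regular.
\end{enumerate}
\end{lem}
\begin{proof}
Put $X:=\Ind V$. By regularity, the part of $X^\fu$ with first weight in
$\gamma+\Z R_J$ is $V$.

(i) One has $F_iX=\Ind(V_1\boxtimes F_iV_2)$. Let $W\subset(F_iX)^\fu$ be simple,
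with first weight in $\gamma+\Z R_J$. By Lemma~\ref{filt}, $W$ embeds into
$F_i'V=0$ or into $F_i''V$. So its first weight is $\gamma$.

(ii) All non-zero factors of the filtration of $E_i^{p+q}X$ have $j=p$. Therefore
$\Ind(E_i^pV_1\boxtimes E_i^qV_2)$ is a submodule of $E_i^{p+q}X$. By
Lemma~\ref{filt}, a simple submodule of $(E_i^{p+q}X)^\fu$ with first weight in
$\gamma+\Z R_J$ embeds into $E_i^pV_1\boxtimes E_i^qV_2$. So its first weight is
$\gamma+p\beta_i$.

(iii) Put $V':=V_1\boxtimes\Ind(V_2\boxtimes V_3)$. The identity matrix of
$\fq(m)$ acts on $V_3$ by a scalar $c$. Its $c$-eigenspaces in $\Ind V'$ and
$\Coind V'$ are $(\Ind V)\boxtimes V_3$ and $(\Coind V)\boxtimes V_3$, and there
$S(V')$ equals $S(V)\otimes1$. Fix $\mu\in\Gamma_J^+$. By condition (b) for $V$,
the image of $S(V')$ contains the $c$-eigenspace of $(\Coind V')_{\mu,\mu}$.

By~\ref{words}, this component is a quotient of a sum of modules
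$$F_{i_1}\cdots F_{i_d}V_1\boxtimes E_{j_1}\cdots E_{j_d}\Ind(V_2\boxtimes V_3)$$
with $j_1,\dots,j_d\in J$. By the assumption on $V_3$, the second factor equals
$\Ind(E_{j_1}\cdots E_{j_d}V_2\boxtimes V_3)$. It is therefore generated by its
$c$-eigenspace. Hence $V'$ satisfies (c).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}
By Lemma~\ref{duflo} and Lemma~\ref{ann} we may take $V=L_\fl(\lambda)$. We treat
$k=2$ in~\ref{suff} and~\ref{nec}, and deduce the general case in~\ref{many}. For
$k=2$ we may replace $V$ by $V_1\boxtimes V_2$, where $V_r:=L(\lambda^r)$.

\subsection{Sufficiency}\label{suff}
Suppose that $\Ind V$ has a non-zero $\fu$-invariant of positive degree.
By~\ref{words} there is a non-zero $\mu\in\Gamma^+$ such that
$$f_{i_1}\cdots f_{i_d}[V_1]\ne0,\qquad e_{j_1}\cdots e_{j_d}[V_2]\ne0,\qquad
\textstyle\sum_p\beta_{i_p}=\sum_p\beta_{j_p}=\mu .$$
Expand the first product in a PBW basis in which the $f_\beta$ killing $[V_1]$
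stand on the right. This shows that $\mu$ is a sum of elements of $\Phi^-(V_1)$.
Likewise it is a sum of elements of $\Phi^+(V_2)$. By Lemma~\ref{cones} the two
sets meet.

\subsection{Necessity}\label{nec}
Every root lies in some $R_J$, so it is enough to prove the following.

\begin{prop}
Let $J\subset I$ be finite, and let $V_1,V_2$ be simple highest weight modules
over $\fq(n_1),\fq(n_2)$, for any $n_1,n_2$. If $\Phi^-(V_1)\cap\Phi^+(V_2)$
contains a root $\beta\in R_J$, then $V_1\boxtimes V_2$ is not $J$-regular.
\end{prop}

\smallskip
We use induction on the height of $\beta$.

\subsubsection{A simple root}\label{base}
Let $\beta=\beta_i$ and $V_r=L(\lambda^r)$. By Proposition~\ref{crystal}~(ii),
$\vphi_i(\lambda^1)>0$ and $\veps_i(\lambda^2)>0$. So concatenation creates a new
matched pair, and
$$\veps_i(\lambda^1,\lambda^2)<p+q,\qquad\text{where }\
p:=\veps_i(\lambda^1),\ q:=\veps_i(\lambda^2).$$
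Put $X:=\Ind(V_1\boxtimes V_2)$, and let $K$ be the kernel of the Shapovalov map.
The module $X/K$ is a sum of copies of $L(\lambda^1,\lambda^2)$, so it is killed
by $E_i^{p+q}$. Hence $E_i^{p+q}K=E_i^{p+q}X$.

By~\ref{filt} this module maps onto $\Ind(E_i^pV_1\boxtimes E_i^qV_2)$. So it has
a simple quotient $T$ such that $T^\fu$ has first weight $\gamma+p\beta_i$, where
$\gamma=\wt\lambda^1$. By adjunction there is a non-zero map
$K\to F_i^{p+q}T$. Its image has non-zero $\fu$-invariants. By Lemma~\ref{filt},
these contain a simple $\fl$-module with first weight in $\gamma+\Z\beta_i$. Thus
$K_{\mu,\mu'}\ne0$ for some $\mu\in\Z_{\ge0}\beta_i$, and condition (b) of
Lemma~\ref{equiv} fails.

\subsubsection{}
Now let $\beta$ be non-simple, and suppose that $V_1\boxtimes V_2$ is $J$-regular.
Choose $i\in J$ with $(\beta,\beta_i)>0$. By~\ref{base}, $F_iV_1=0$ or
$E_iV_2=0$. The symmetry~\ref{sym} preserves $J$-regularity, so we may assume that
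$F_iV_1=0$.

Let $\mathcal C$ be the class of simple highest weight modules $Z$, over algebras
$\fq(m)$ of any rank, such that $V_1\boxtimes Z$ is $J$-regular and
$e_\beta[Z]\ne0$. It contains $V_2$. Choose $Z\in\mathcal C$ for which the largest
$t$ with $F_i^tZ\ne0$ is as small as possible.

\subsubsection{}
We claim that $t=0$. Write $i=[a]$ with $\operatorname{Re}a\ge-\frac12$, choose
$c\in a+\Z_{>0}$ with $[c]\notin J$, and set
$$V_3:=L(c,c-1,\dots,a+1).$$
For $j\in J$, an entry which contributes $\cl$ is immediately preceded by an entry
which contributes $\op$. Hence $E_jV_3=0$ for all $j\in J$. For the index $i$ the
last entry contributes an unmatched $\op$. So the largest $l$ with
$F_i^lV_3\ne0$ is positive.

By Lemma~\ref{moves}~(iii) and~(i), $V_1\boxtimes F_i^l\Ind(Z\boxtimes V_3)$ is
$J$-regular. Put $b:=[Z]$, $b_3:=[V_3]$ and $f:=f_i$. If $t>0$, consider
$$y:=t\,b\otimes f^lb_3-fb\otimes f^{l-1}b_3 .$$
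Both tensors occur in the expansion of $f^l(b\otimes b_3)$, all of whose terms are
non-negative combinations of simple classes. So $y$ is a combination of classes
of composition factors $Z'$ of $F_i^l\Ind(Z\boxtimes V_3)$. By
Lemma~\ref{equiv}~(d), each $V_1\boxtimes Z'$ is $J$-regular.

Since $f^{t+1}b=0$ and $f^{l+1}b_3=0$, the Leibniz rule gives
$$f^ty=t\,f^tb\otimes f^lb_3-t\,f^tb\otimes f^lb_3=0 .$$
By Proposition~\ref{crystal}~(i), every $Z'$ which occurs in $y$ satisfies
$F_i^tZ'=0$.

The vector $b_3$ is a highest weight vector for $\fs_J$, and $\beta$ is not a
multiple of $\beta_i$. So $e_\beta f^jb_3=0$ for all $j$, and
$$e_\beta y=t\,e_\beta b\otimes f^lb_3-e_\beta fb\otimes f^{l-1}b_3 .$$
The first term is non-zero, and the second tensor factors of the two terms have
different weights. Thus $e_\beta y\ne0$, and some $Z'$ which occurs in $y$ belongs
to $\mathcal C$. This contradicts the minimality of $t$.

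\subsubsection{}
Now $F_i$ kills both $V_1$ and $Z$. So the classes of the last non-zero modules
$E_i^pV_1$ and $E_i^qZ$ are proportional to $\dot s_i[V_1]$ and $\dot s_i[Z]$. By
Proposition~\ref{crystal}~(iii) they are multiples of simple classes $[V_1']$ and
$[V_2']$. By Lemma~\ref{moves}~(ii) and Lemma~\ref{equiv}, $V_1'\boxtimes V_2'$ is
$J$-regular. Conjugating by $\dot s_i$, we get
$s_i\beta\in\Phi^-(V_1')\cap\Phi^+(V_2')$. But $s_i\beta$ is a positive root of
$R_J$ of smaller height than $\beta$. This contradicts the induction hypothesis.
\qed

\subsection{Several Levi factors}\label{many}
Put $b_r:=[L(\lambda^r)]$. The module $\Ind L_\fl(\lambda)$ is simple if and only
if $b_1\otimes\dots\otimes b_k$ is proportional to a simple class. The vector
$b':=b_2\otimes\dots\otimes b_k$ is a positive combination of classes
$[L(\kappa)]$. Each $b_1\otimes[L(\kappa)]$ is a non-negative combination of simple
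classes which involves $[L(\lambda^1,\kappa)]$. So $b_1\otimes b'$ is proportional
to a simple class if and only if $b'$ is proportional to some $[L(\kappa)]$ and
$b_1\otimes[L(\kappa)]$ is proportional to a simple class.

By the Leibniz rule $e_\beta b'$ is a sum of $k-1$ terms, which have different
multi-weights. Hence $e_\beta b'\ne0$ if and only if $e_\beta b_s\ne0$ for some
$s\ge2$. Induction on $k$ completes the proof of Theorem~\ref{main}. \qed

\subsection{The other $Q$-type algebras}\label{others}
Put $\fl':=\fl\cap\fsq(n)$, and let $V'$ be a simple $\fl'$-module. Since $\fl'$ is
an ideal of codimension $(0|1)$ in $\fl$, the restriction of
$\cU(\fl)\otimes_{\cU(\fl')}V'$ to $\fl'$ is an extension of $V'$ by $V'$. Let $V$
be a simple quotient of this $\fl$-module. As $\fu,\fu^-\subset\fsq(n)$, the
elements $\HC(y'y)$ of~\ref{shap} lie in $\cU(\fl')$. Therefore $S(V')$ is
injective if and only if $S(V)$ is. So the $\fsq(n)$-module induced from $V'$ is
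simple if and only if $V$ satisfies the condition of Theorem~\ref{main}.

Modules over $\mathfrak{pq}(n)$ and $\mathfrak{psq}(n)$ are the modules over
$\fq(n)$ and $\fsq(n)$ killed by the identity matrix, and parabolic induction is
the same for them. Thus the theorem covers all four series.

\section{Explicit form of the criterion}\label{secexp}
In this section we express the condition of Theorem~\ref{main} through highest
weights alone, and then prove Theorem~\ref{findim}.

\subsection{The procedure}\label{proc}
Fix a finite $J\subset I$. For $w\in W_J$ put $\Inv(w):=R_J^+\cap w(-R_J^+)$.
Given $\lambda$, start from $(w,\kappa)=(1,\lambda)$ and repeat the following step
as long as possible:
\begin{quote}
choose $i\in J$ with $w\beta_i\in R^+$ and $\vphi_i(\kappa)=0$, and replace
$(w,\kappa)$ by $(ws_i,\sigma_i(\kappa))$.
\end{quote}
Each step adds the root $w\beta_i$ to $\Inv(w)$, so there are at most $|R_J^+|$
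steps. Let $A^-(\lambda)$ be the final set $\Inv(w)$. Define $A^+(\lambda)$ in the
same way, with $\veps_i$ in place of $\vphi_i$.

\subsubsection{}\label{largest}
\begin{lem}
The set $A^\pm(\lambda)$ is the largest set of the form $\Inv(w)$, $w\in W_J$,
which is disjoint from $\Phi^\pm(L(\lambda))$. In particular it does not depend on
the choices made.
\end{lem}
\begin{proof}
Consider $A^-$; the other case is the same. Call $w$ admissible if $\Inv(w)$ is
disjoint from $\Phi^-:=\Phi^-(L(\lambda))$. By Proposition~\ref{crystal}~(iii), at
every stage $[L(\kappa)]$ is proportional to $\dot w^{-1}[L(\lambda)]$. So the step
$i$ is allowed exactly when $w\beta_i\in R^+\setminus\Phi^-$. Thus the procedure
runs through the reduced words of the admissible elements.

Suppose that two steps $i,j$ are allowed at $w$. Since $\Phi^-$ is coclosed, it
contains no root which is a non-negative combination of $w\beta_i$ and $w\beta_j$.
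Hence $ww_{ij}$ is admissible, where $w_{ij}$ is the longest element of
$W_{\{i,j\}}$. It can be reached from both $ws_i$ and $ws_j$. By Newman's diamond
lemma there is only one terminal element, and it can be reached from every
admissible element.
\end{proof}

\subsection{}\label{algo}
\begin{thm}
Let $M$ be an upper bound for the absolute values of the entries of two weights
$\lambda,\mu$. Let $J$ consist of the classes $[a]$ such that
$|a+\frac12|\le M+2$ and $a+\Z$ contains an entry of $\lambda$ or $\mu$. Then
$$\Phi^-(L(\lambda))\cap\Phi^+(L(\mu))=\emptyset\iff
A^-(\lambda)\cup A^+(\mu)=R_J^+ .$$
\end{thm}
\begin{proof}
Suppose that the intersection is non-empty, and let $\beta$ be an element of least
height. If neither weight has brackets for an index $i$, then $e_i$ and $f_i$ kill
both classes. In this case $\beta\ne\beta_i$ and $s_i\beta$ also lies in the
intersection, so $(\beta,\beta_i)\le0$. Hence $(\beta,\beta_{[a]})>0$ implies that
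$[a]\in J$ and $|a+\frac12|\le M+\frac12$.

Take a node $[a]$ in the support of $\beta$ with $|a+\frac12|$ maximal. It pairs
positively with $\beta$, unless $\beta=\delta_c+\delta_{c-1}$ with
$c\in\frac12\Z$, $c\ge\frac32$. In that case its neighbour $[c-2]$ does. In both
cases $\beta\in R_J$. By Lemma~\ref{largest},
$\beta\notin A^-(\lambda)\cup A^+(\mu)$.

Conversely, suppose that the intersection is empty. By Lemma~\ref{cones}, zero is
not a non-trivial non-negative combination of the elements of
$\Phi^-(L(\lambda))\cap R_J$ and $-\Phi^+(L(\mu))\cap R_J$. So there is a linear
function $\theta$ which is positive on these elements and non-zero on all of
$R_J$. Take $w\in W_J$ with $wR_J^+=\{\beta\in R_J\mid\theta(\beta)>0\}$, and let
$w_0$ be the longest element of $W_J$. Then $\Inv(w)$ is disjoint from
$\Phi^-(L(\lambda))$, and its complement $\Inv(ww_0)$ is disjoint from
$\Phi^+(L(\mu))$. Now apply Lemma~\ref{largest}.
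\end{proof}

\subsection{Proof of Theorem~\ref{findim}}
Let $\lambda$ be dominant, and let $J$ be as in~\ref{algo}, with $M$ as large as we
like. We show that for $\delta_a-\delta_b\in R_J^+$
\begin{equation}\label{Aminus}
\delta_a-\delta_b\notin A^-(\lambda)\iff a\to_\lambda b .
\end{equation}
By~\ref{sym} it follows that $\delta_a-\delta_b\notin A^+(\lambda)$ if and only if
$b\to_\lambda a$. The pairs $(a,-a)$ with $a\in\Z_{>0}$, which do not give roots,
cause no trouble: replacing $-a$ by $0$ changes neither relation. So
Theorem~\ref{findim} will follow from Theorems~\ref{main} and~\ref{algo}.

\subsubsection{}\label{cases}
The group $W_J$ acts on $\C$ by odd bijections, with $w\delta_a=\delta_{wa}$. Let
$\kappa$ be dominant, and let $\gamma=\wt\kappa$, so that
$\gamma_a=(\gamma,\delta_a)$. We need two observations.
\begin{itemize}
\item[(a)] If $(\gamma,\beta_i)<0$, then $\vphi_i(\kappa)=0$, and
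$\sigma_i(\kappa)$ is the dominant weight whose entries are the images under $s_i$
of the entries of $\kappa$.
\item[(b)] If $(\gamma,\beta_i)=0$, then $\vphi_i(\kappa)=\veps_i(\kappa)=0$,
unless $i=[c]$ for a gap $(c,c+1)$ with $c\ge0$. In that case $\vphi_i(\kappa)>0$.
\end{itemize}
To check them, first let $i=[c]\ne[0],[-\frac12]$, with $c>0$ if $2c\in\Z$. The
entries among $c+1,c,-c,-c-1$ occur in this order and contribute a subword of
$\op\cl\op\cl$. For negative pairing the entries present are
$$\{c\},\quad\{-c-1\},\quad\{c,-c-1\},\quad\{c+1,c,-c-1\}\quad\text{or}\quad
\{c,-c,-c-1\},$$
and (a) holds in each case. For zero pairing only $\{c,-c\}$ leaves unmatched
brackets. For $i=[-\frac12]$ the word is a subword of $\op\cl$, and both claims are
clear. For $i=[0]$, negative pairing means that the relevant entries are
$(0,\dots,0,-1)$, and $\sigma_i$ turns them into $(1,0,\dots,0)$. For zero pairing,
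unmatched brackets remain exactly when $0$ is an entry and $\pm1$ are not.

\subsubsection{}
Run the procedure, at first using only steps with $(\wt\kappa,\beta_i)<0$. By (a)
these steps are allowed. We arrive at a pair $(w,\kappa)$ in which $\kappa$ is
dominant, $(\wt\kappa,\beta_i)\ge0$ for all $i\in J$, and
$$\Inv(w)=\{\delta_a-\delta_b\in R_J^+\mid\gamma_a<\gamma_b\},$$
where now $\gamma=\wt\lambda$. Each step interchanges only numbers with different
values of the current $\gamma$. So in each coset of $\Z$, the map $w$ preserves the
order on every level set of $a\mapsto(\wt\kappa,\delta_a)$. It also commutes with
negation and takes the entries of $\kappa$ to those of $\lambda$. Hence it takes
gaps to gaps, and it preserves the relative position of gaps and points of the
zero level set.

Let $J_0$ be the set of $i\in J$ with $\vphi_i(\kappa)=\veps_i(\kappa)=0$. Only
steps $i\in J_0$ are possible from now on, and they do not change $\kappa$. Thus
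$A^-(\lambda)=\Inv(w)\cup wR_{J_0}^+$. In each of the segments on which $W_J$ acts,
the function $a\mapsto(\wt\kappa,\delta_a)$ is non-decreasing, so its level sets
are segments. By (b), $R_{J_0}^+$ consists of the roots $\delta_a-\delta_b$ such
that $a,b$ lie in the same level set and, if the level is zero, no gap of $\kappa$
lies between them. Applying $w$ gives~(\ref{Aminus}). \qed

\section{Determinants}\label{secdet}
In this section we derive the product formula for the determinants of $S(V)$. It
is a formal consequence of Gorelik's formula, and was not used above.

\subsection{}
Let $\tau(\nu)$ be the dimension of $\cU(\fn^-)_{-\nu}$. Let $\tau_\alpha(\nu)$ be
the number of PBW monomials of weight $-\nu$ which do not involve the odd vector of
weight $-\alpha$. Let $\alpha_{rs}$ be the weight of $x_{rs}$. For
$\Sigma\subset\Delta^+$ set
$$N^\Sigma_\nu(\kappa):=\prod_{\alpha=\alpha_{rs}\in\Sigma}
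(\kappa_r+\kappa_s)^{\tau_\alpha(\nu-\alpha)}
\prod_{m\ge1}(\kappa_r-\kappa_s-m)^{\tau(\nu-m\alpha)} .$$
Let $M(\kappa)$ be induced from $\cU(\fh)\otimes_{\cU(\fh_{\ol0})}\C_\kappa$, so
that $[M(\kappa)]=2^nv_\kappa$. Define $M_\fl(\kappa)$ similarly. The main theorem
of~\cite{G} states that the Shapovalov determinant of $M(\kappa)$ in the weight
$\kappa-\nu$ is $N_\nu^{\Delta^+}(\kappa)^{2^n}$, up to a non-zero constant.

Fix weight bases $\{y_p\}$ of $\cU(\fu^-)$ and $\{y_p'\}$ of $\cU(\fu)$, where $y_p$
has weight $-\xi_p$ and $y'_p$ has weight $\xi_p$. For $V\in\cO(\fl)$ let
$D_\eta(V)$ be the determinant of the operator matrix $(\HC(y'_py_q))$ on
$\bigoplus_qV_{\eta+\xi_q}$. This is the determinant of $S(V)$ in the weight
$\eta$. Define $[V]=\sum c_\kappa v_\kappa$ as in~\ref{defs}, using the roots of
$\fl$. Put $N_\nu:=N_\nu^\Sigma$, where $\Sigma$ is the set of roots of $\fu$.
Below, $\ge$ is the dominance order.

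\subsection{}
\begin{prop}
There are non-zero constants $C_\nu$, independent of $V$, such that
$$D_\eta(V)^{2^n}=\prod_{\kappa\ge\eta}
\bigl(C_{\kappa-\eta}\,N_{\kappa-\eta}(\kappa)^{2^n}\bigr)^{c_\kappa},$$
provided that no factor with $c_\kappa<0$ vanishes.
\end{prop}
\begin{proof}
The function $D_\eta$ is multiplicative on short exact sequences, and it equals $1$
on modules without weights $\ge\eta$. The characters $2^n\ch V$ and
$\sum_{\kappa\ge\eta}c_\kappa\ch M_\fl(\kappa)$ agree in all weights $\ge\eta$. So it
is enough to show that $D_{\kappa-\nu}(M_\fl(\kappa))=C_\nu N_\nu(\kappa)^{2^n}$.

One has $M(\kappa)=\Ind M_\fl(\kappa)$. The Shapovalov map of $M(\kappa)$ is
$S(M_\fl(\kappa))$ followed by $\Coind$ of the Shapovalov map of $M_\fl(\kappa)$.
Apply Gorelik's formula to the factors of $\fl$. The functions $\tau,\tau_\alpha$
for $\fg$ are the convolutions of those for $\fl$ with the partition function of
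$\fu$. Hence, in the weight $\kappa-\nu$, the second map has determinant
$N_\nu^{\Delta^+\setminus\Sigma}(\kappa)^{2^n}$, up to a non-zero constant. Now
divide Gorelik's formula for $\fg$ by this polynomial.
\end{proof}

\subsection{Example}
Let $\fl=\fq(2)\times\fq(1)$ and $V=L_\fl(1,-1,2)$. The module $L(1,-1)$ is
$\mathfrak{psq}(2)$, and
$$[L(1,-1)]=2\bigl(v_{(1,-1)}-v_{(0,0)}+v_{(-1,1)}\bigr)
+4\sum_{a\ge2}(-1)^{a-1}v_{(-a,a)} .$$
For sufficiently low $\eta$, the factors with $\kappa=(-2,2,2)$ and
$\kappa=(-3,3,2)$ both vanish, and their exponents have opposite signs. The
formula is indeterminate, while Theorem~\ref{findim} shows that $\Ind V$ is simple.

In such cases Theorem~\ref{main} decides whether some $D_\eta(V)$ vanishes. We do
not obtain a formula for the individual values $D_\eta(V)$ there.

\appendix
\section{Primitive ideals of $\cU(\fl)$}
Musson~\cite{Mu} proved the following statement for classical simple Lie
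superalgebras. The same ideas apply to $\fl$, and we include the argument for
completeness.

\subsection{}\label{duflo}
\begin{lem}
For every simple $\fl$-module $V$ there is a weight $\lambda$ such that
$\Ann V=\Ann L_\fl(\lambda)$.
\end{lem}
\begin{proof}
Put $B:=\cU(\fl)$ and $B_0:=\cU(\fl_{\ol0})$. The module $V$ is finitely generated
over $B_0$, so one of its homogeneous components has a simple $B_0$-quotient $V_0$.
By Duflo's theorem~\cite{D}, $Q:=\Ann V_0$ is also the annihilator of a simple
highest weight $\fl_{\ol0}$-module $L_0$.

The modules $\Hom_{B_0}(B,V_0)$ and $\Hom_{B_0}(B,L_0)$ have the same annihilator,
namely the annihilator $Q'$ of the right module $B/QB$. The first of them contains
$V$, and the second lies in $\cO(\fl)$. So $\Ann V$ contains a product of
annihilators of composition factors of the second module. As $V$ is simple,
$\Ann V\supset\Ann L_\fl(\lambda)\supset Q'$ for one of these factors.

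Since $B/QB$ is finitely generated as a left $B_0$-module, $B/Q'$ embeds into a
finite sum of copies of the right module $B/QB$. Also $B_0\cap\Ann V\subset Q$.
Therefore
$$\GK B/\Ann L_\fl(\lambda)\le\GK B/Q'\le\GK B_0/Q\le\GK B/\Ann V .$$
Write $\Ann V=P\cap\vartheta P$ and $\Ann L_\fl(\lambda)=P'\cap\vartheta P'$, where
$P,P'$ are primitive ideals of the ungraded algebra $B$ and $\vartheta$ is the
parity automorphism. We may assume that $P'\subset P$. A proper quotient of a prime
Noetherian algebra of finite Gelfand--Kirillov dimension has smaller
dimension~\cite[Chapter~3]{KL}. Hence $P=P'$.
\end{proof}

\begin{thebibliography}{MMMM}

\bibitem[B]{B} J.~Brundan, {\em Kazhdan--Lusztig polynomials and character formulae
for the Lie superalgebra $\fq(n)$}, Adv. Math. {\bf 182} (2004), 28--77.

\bibitem[BD]{BD} J.~Brundan, N.~Davidson, {\em Type A blocks of super category
$\cO$}, arXiv:1606.05775.

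\bibitem[BS]{BS} J.~Brundan, A.~Savage, {\em Isomeric Heisenberg and Kac--Moody
categorification I}, arXiv:2511.18587.

\bibitem[C]{C} C.-W.~Chen, {\em Reduction method for representations of queer Lie
superalgebras}, arXiv:1601.03924.

\bibitem[CKW]{CKW} S.-J.~Cheng, J.-H.~Kwon, W.~Wang, {\em Character formulae for
queer Lie superalgebras and canonical bases of types A/C}, Comm. Math. Phys.
{\bf 352} (2017), 1091--1119.

\bibitem[CR]{CR} J.~Chuang, R.~Rouquier, {\em Derived equivalences for symmetric
groups and $\fsl_2$-categorification}, Ann. of Math. {\bf 167} (2008), 245--298.

\bibitem[D]{D} M.~Duflo, {\em Sur la classification des id\'eaux primitifs dans
l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math.
{\bf 105} (1977), 107--120.

\bibitem[G]{G} M.~Gorelik, {\em Shapovalov determinants of $Q$-type Lie
superalgebras}, Int. Math. Res. Pap. (2006).

\bibitem[Ja]{Ja} J.~C.~Jantzen, {\em Kontravariante Formen auf induzierten
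Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. {\bf 226} (1977), 53--65.

\bibitem[KS]{KS} A.~Kleshchev, V.~Shchigolev, {\em Modular branching rules for
projective representations of symmetric groups and lowering operators for the
supergroup $Q(n)$}, arXiv:1011.0566.

\bibitem[Ko]{Ko} B.~Kostant, {\em Lie group representations on polynomial rings},
Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[KL]{KL} G.~Krause, T.~Lenagan, {\em Growth of algebras and
Gelfand--Kirillov dimension}, Grad. Stud. Math. {\bf 22}, AMS (2000).

\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel, {\em Categorification of (induced) cell
modules and the rough structure of generalized Verma modules}, arXiv:math/0702811.

\bibitem[Mu]{Mu} I.~M.~Musson, {\em A classification of primitive ideals in the
enveloping algebra of a classical simple Lie superalgebra}, Adv. Math. {\bf 91}
(1992), 252--268.

\bibitem[OY]{OY} Y.~Oshima, M.~Yamazaki, {\em Determinant formula for parabolic
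Verma modules of Lie superalgebras}, arXiv:1603.06705.

\bibitem[P]{P} I.~Penkov, {\em Characters of typical irreducible finite-dimensional
$\fq(n)$-modules}, Funct. Anal. Appl. {\bf 20} (1986), 30--37.

\bibitem[Pr]{Pr} V.~Protsak, {\em Minimal polynomials of simple highest weight
modules over classical Lie algebras}, arXiv:1311.3992.

\bibitem[Sa]{Sa} Y.~Saito, {\em PBW basis of quantized universal enveloping
algebras}, Publ. Res. Inst. Math. Sci. {\bf 30} (1994), 209--232.

\bibitem[Se]{Se} A.~Sergeev, {\em The centre of enveloping algebra for Lie
superalgebra $Q(n,\C)$}, Lett. Math. Phys. {\bf 7} (1983), 177--179.

\bibitem[Sh]{Sh} N.~Shapovalov, {\em On a bilinear form on the universal enveloping
algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl. {\bf 6} (1972),
307--312.

\end{thebibliography}
\end{document}
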